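# RATIONAL HOMOTOPY TYPES OF CLOSED MANIFOLDS WITH FINITE FUNDAMENTAL GROUP

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We determine which rational homotopy types with finite fundamental group contain a closed oriented smooth manifold, for every finite group and every dimension $n\geq 5$. Equivalently, we determine which orientation-preserving actions of a finite group on a simply connected rational homotopy type come from free actions on closed simply connected manifolds. For the trivial group the answer is the realization theorem of Sullivan (Theorem 13.2 of [16]) and Barge ([2]; see also [15]). As far as we know, the problem has remained open for general finite groups and general actions on cohomology.

Free actions on rational homology spheres were studied by Browder and Hsiang [4] and by Davis [5], and homologically trivial actions by Weinberger [21]. Local surgery theory [18] attaches to a given rational normal map an obstruction in an $L$-group of $\mathbf Q[G]$. In odd dimensions this is a semicharacteristic [5], and the semicharacteristics of closed manifolds were computed in [6] and [7]. To decide whether a homotopy type contains a manifold, one must also know which normal maps exist and, in even dimensions, which equivariant intersection forms occur.

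The intersection forms are treated in §4. Barge and Marché [3] proved that a finite group acting freely on a closed oriented surface, preserving the orientation, stabilizes a Lagrangian in its first homology. Theorem 4.1 extends this to all even dimensions: the rational intersection form of a $G$-cover of a closed oriented manifold $M$ is equivariantly Witt equivalent to $\operatorname{sign}(M)$ copies of the standard form on $\mathbf Q[G]$. (See [1] for Witt invariants of actions of groups of odd order.) As in [3], we reduce to groups of prime power order. We then use self-dual lattices at the remaining primes, Reidemeister torsion, and reciprocity, in the manner of Wall's arithmetic calculations [20].

The main result is Theorem 5.2. If $n\equiv3\pmod4$, then Poincaré duality is the only requirement. If $n\equiv1\pmod 4$, there is a congruence on semicharacteristics. If $n$ is even, the Lefschetz numbers of the non-identity elements must vanish and the conclusion of Theorem 4.1 must hold. When $4$ divides $n$, the usual condition on Pontryagin numbers is needed as well. The fundamental class and the rational Pontryagin classes can be prescribed. The surgery arguments are rational adaptations of those in [19], and we give them directly.

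In §6 we show that the bound $n\ge5$ is sharp and that the conditions involving $G$ cannot be omitted. We also show that realizability cannot be decided over the completions of $\mathbf Q$. In §7 we apply the results to group actions, and extend Milivojević's realization theorem for almost complex manifolds [9] to all finite fundamental groups. Non-orientable manifolds are not considered.

## 2. Definitions and notation

Throughout, $G$ is a finite group. Manifolds are smooth and oriented, and (co)homology has rational coefficients unless others are shown. If $Y$ is a space with a map to $BG$, then $\tilde Y$ is the associated $G$-cover, and representations of $G$ are viewed as local systems on $Y$. All representations are finite-dimensional. Recall that every rational representation of $G$ is isomorphic to its dual.

**Definition 2.1.** A *rational Poincaré space* of dimension $n$ with group $G$ is a connected CW complex $X$ with $\pi_1(X)=G$ such that:

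(a) $\pi_i(X)$ is a $\mathbf Q$-vector space for $i\ge2$;

(b) $H^*(\tilde X)$ is a finite-dimensional Poincaré duality algebra with top degree $n$;

(c) $G$ acts trivially on $H^n(\tilde X)$.

An *orientation* of $X$ is a non-zero class $\alpha\in H_n(X)$. Let $\tilde\alpha\in H_n(\tilde X)$ be the class that maps to $|G|\alpha$.

**Definition 2.2.** A *realization* of $(X,\alpha)$ is a map $f:M\to X$ from a closed connected $n$-manifold, such that $f_*[M]=\alpha$ and $f$ induces isomorphisms $\pi_1(M)\cong G$ and $H_*(\tilde M)\cong H_*(\tilde X)$.

**Definition 2.3.** Let $\epsilon=\pm1$. A *$G$-form* is a rational representation with a nondegenerate invariant $\epsilon$-symmetric bilinear form. A *Lagrangian* is a $G$-stable subspace $L$ with $L=L^\perp$. Let $W^\epsilon(G)$ be the Witt group of $G$-forms. By Witt cancellation, the class of a $G$-form is zero if and only if the form has a Lagrangian. Let $\rho\in W^{+1}(G)$ be the class of $\mathbf Q[G]$ with orthonormal basis $G$.

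If $n=2m$, let $\sigma_G(X,\alpha)$ be the Witt class of the form $\langle xy,\tilde\alpha\rangle$ on $H^m(\tilde X)$. Define $\sigma_G(M)$ in the same way, using $[\tilde M]$, for a closed manifold $M$ with a map to $BG$. If $m$ is odd, the expression $\operatorname{sign}(M)\rho$ means $0$.

If $M=\partial Y$ over $BG$, then the image of $H^m(\tilde Y)$ is a Lagrangian. Thus $\sigma_G$ is a homomorphism on the oriented bordism group $\Omega_n(BG)$.

**Definition 2.4.** We say $X$ satisfies (L) if
$$\sum_i(-1)^i\operatorname{tr}\bigl(g\mid H^i(\tilde X)\bigr)=0\quad\text{for every } g\in G-\{1\}.$$
If $n$ is odd and $E$ is a real representation of $G$, let
$$k(X;E)=\sum_{i<n/2}\dim_{\mathbf R}\bigl(H^i(\tilde X)\otimes E\bigr)^G,$$
and define $k(M;E)$ likewise. We say $X$ satisfies (S) if there is an element $g\in G$ such that
$$(-1)^{k(X;E)-k(X;\mathbf R)\dim E}=\det(g\mid E)\quad\text{for every } E.$$

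**Definition 2.5.** Suppose $\xi$ is an oriented stable vector bundle over a space $B$. A *$B$-manifold* is a manifold $M$ with a map $f:M\to B$ and an oriented stable isomorphism $TM\cong f^*\xi$. The bordism group of closed $n$-dimensional $B$-manifolds is denoted $\Omega_n^B$. It is the $n$-th homotopy group of the Thom spectrum of $-\xi$.

If $D$ is a field or a quaternion algebra, let $\nu$ denote the determinant or the reduced norm, respectively, on matrices over $D$.

## 3. Lemmas

In dimensions $4k+1$ we use the following formula.

**Theorem 3.1** (Farber and Turaev [7]). *Suppose $M$ is a closed connected oriented manifold of dimension $n\equiv1\pmod4$ with a map to $BG$, and $E$ is a real representation of $G$. Then*
$$k(M;E)-k(M;\mathbf R)\dim E\equiv\langle w_1(E)\,w_{n-1}(M),[M]\rangle\pmod2 .$$

**Lemma 3.2.** *Suppose $k$ is a finite extension of $\mathbf Q_\ell$, where $\ell\nmid|G|$. Suppose $k$ has an involution, possibly trivial, and is unramified over the fixed field $k_0$. Suppose $U$ is an absolutely simple $k[G]$-module with a nondegenerate invariant hermitian or skew-hermitian form, and $M$ is a closed $2m$-manifold over $BG$. Then some $k_0^\times$-multiple of the cup product form on $H^m(M;U)$ has a self-dual lattice.*

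*Proof.* The first step is the argument of Proposition 3.6 of [14]. Choose a $G$-stable lattice $T\subset U$. Scale the form by a power of a uniformizer of $k_0$, so that its values on $T$ generate the valuation ring. Since $\ell\nmid|G|$, the reduction of $T$ is simple. The reduced form is non-zero, so its radical is zero, and $T$ is self-dual. By Poincaré duality with coefficients in $T$, the lattice $H^m(M;T)/\text{torsion}$ is self-dual. □

**Lemma 3.3.** *Suppose $G$ is a $p$-group, $V$ is a simple $\mathbf Q[G]$-module, and $D=\operatorname{End}_G(V)^{\mathrm{op}}$. Then $D$ is a totally real field, a CM field, or a totally definite quaternion algebra over a totally real field. Its center has exactly one place above $p$, and is unramified over $\mathbf Q$ at the other finite places. At those other places $D$ is split. If $p$ is odd and $V$ is nontrivial, then $D$ is a CM field.*

*Proof.* The center is a character field, so it lies in a cyclotomic field of $p$-power conductor. For $\ell\neq p$ the order $\mathbf Z_\ell[G]$ is separable, so $D$ splits above $\ell$.

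If the Frobenius–Schur indicator of the character is $0$ or $1$, then $D$ also splits at every infinite place. It then splits at all places but one, and is commutative by reciprocity. If the indicator is $-1$, then $D$ is ramified at every infinite place and has an involution of the first kind, so it is a totally definite quaternion algebra. Finally, a group of odd order has no nontrivial real-valued irreducible character. □

Averaging gives $V$ a totally positive definite $G$-invariant hermitian form over $D$, for the standard involution of $D$. Cup product then gives a nondegenerate $(-1)^m$-hermitian form over $D$ on $H^m(M;V)$.

**Lemma 3.4.** *Suppose $V$ and $D$ are as in Lemma 3.3, and $M$ is a closed $2m$-manifold over $BG$ with even Euler characteristic. Let $S$ be a Gram matrix of $H^m(M;V)$. Then $S$ has even size. If $D$ is not a CM field, then $\nu(S)=\pm\delta^2$ for some $\delta\in\nu(D^\times)$.*

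*Proof.* By Poincaré duality, $\dim_DH^m(M;V)\equiv\chi(M)\dim_DV\equiv0\pmod 2$.

Suppose the center of $D$ is totally real. Then $\nu(T^*)=\nu(T)$ for every square matrix $T$, and $\nu(g)=\pm1$ for $g\in G$. Fix a basis of $V$, with Gram matrix $R$. Give $H^m(M;V)$ the basis that defines $S$, and for $i<m$ give $H^i(M;V)$ and $H^{2m-i}(M;V)$ dual bases.

The cochains of a triangulation, with coefficients in $V$, form a based complex with based cohomology. Let $\tau\in\nu(D^\times)$ be the image under $\nu$ of its torsion. Up to sign, $\tau$ is independent of the choice of lifts of cells and is invariant under subdivision [11]. Hence the dual cell decomposition also has torsion $\pm\tau$.

On the other hand, the cochain complex of the dual decomposition is the hermitian dual of that of the triangulation, with degree $i$ paired with degree $2m-i$. In the dual bases for cochains and cohomology its torsion is $\pm\tau^{-1}$, because $2m$ is even (compare [10]). These dual bases differ from the chosen ones, up to signs, by one copy of $R$ for each cell and by $S$ in middle cohomology. Therefore
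$$\tau^2=\pm\,\nu(R)^{\pm\chi(M)}\,\nu(S)^{\pm1}.$$
The result follows, since $\nu(R)\in\nu(D^\times)$ and $\chi(M)$ is even. □

The Hasse principle fails for quaternionic skew-hermitian forms. The next lemma shows that the information on $\delta$ in Lemma 3.4 makes up for this.

**Lemma 3.5.** *Suppose $D$ is a totally definite quaternion algebra over a totally real field $F$, and $D$ splits at all finite places except possibly $v_0$. Suppose $S$ is an invertible skew-hermitian matrix over $D$ of even size $r$, with $\nu(S)=\delta^2$ for some $\delta\in\nu(D^\times)$. If $S$ is hyperbolic over $F_v$ for every finite $v\ne v_0$, then $S$ is hyperbolic.*

*Proof.* We may assume $r\geq2$ and, after rescaling a basis vector, that $\nu(S)=1$. Let $S_0$ be the standard hyperbolic matrix of size $r$, so $\nu(S_0)=1$. The variety
$$Y=\{T: T^*S_0T=S,\ \nu(T)=1\}$$
is a torsor under the special unitary group $\mathbf H$ of $S_0$. This group is a form of $\mathrm{SO}_{2r}$, and is semisimple with fundamental group $\boldsymbol\mu_2$.

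At a real place, any two nondegenerate skew-hermitian quaternionic forms of the same rank are isometric. An isometry $T$ satisfies $\nu(T)^2=1$ and $\nu(T)>0$, so it is a point of $Y$. At a finite place $v\neq v_0$ an isometry exists by hypothesis. There the unitary group of $S_0$ is the orthogonal group of a quadratic space, so composing with a reflection if necessary gives $\nu(T)=1$.

Thus the image of $[Y]$ in $H^2(F,\boldsymbol\mu_2)\subset\operatorname{Br}(F)$ vanishes at every place other than $v_0$. By reciprocity it is zero. Hence $[Y]$ lifts to the simply connected cover of $\mathbf H$. That group has trivial $H^1$ over $F_{v_0}$ by Kneser's theorem [8], so $Y$ has a point over every completion.

For a semisimple group over a number field, the connecting map is a bijection from the locally trivial classes in $H^1$ to the locally trivial classes in $H^2$ of its fundamental group (§4 of [12]). For $\boldsymbol\mu_2$ the latter set is zero. Therefore $Y(F)\neq\emptyset$. □

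**Lemma 3.6.** *Suppose $H$ is an $\epsilon$-symmetric $G$-form on $\mathbf Q[G]^{2r}$, and $L$ and $L'$ are Lagrangians. If $\epsilon=1$, suppose also that*
$$\dim\bigl((L\cap L')\otimes E\bigr)^G\equiv r\dim E\pmod2$$
*for every real representation $E$. Then $H\otimes\mathbf C$ has a $G$-stable Lagrangian transverse to both $L\otimes\mathbf C$ and $L'\otimes\mathbf C$.*

*Proof.* We have $H\cong L\oplus L^*\cong L^2$, so $L\cong\mathbf Q[G]^r$, and likewise for $L'$. If $U$ is an irreducible complex representation, its multiplicity space $H_U$ has dimension $2d$, where $d=r\dim U$. The subspaces $L_U$ and $L'_U$ have dimension $d$.

If $U\not\cong U^*$, choose a common complement to $L_U$ and $L'_U$ in $H_U$, and take its annihilator in $H_{U^*}$.

If $U\cong U^*$, then $H_U$ is symplectic or orthogonal. In the symplectic case the variety of Lagrangians is irreducible, so a general Lagrangian is transverse to both subspaces. In the orthogonal case this variety has two components. The same argument applies provided $L_U$ and $L'_U$ lie in the same component, that is, provided
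$$\dim(L_U\cap L'_U)\equiv d\pmod2 .$$
If $\epsilon=1$, the orthogonal case occurs when $U$ is of real type, and the congruence is our hypothesis. If $\epsilon=-1$, it occurs when $U$ is of quaternionic type. Then $\dim U$ is even, and so is the multiplicity of $U$ in the rational representation $L\cap L'$. □

The following result supplies normal maps in prescribed bordism classes. For trivial $G$ it goes back to the proof in [16].

**Proposition 3.7.** *Suppose $(X,\alpha)$ is an oriented rational Poincaré space of dimension $n$ with group $G$. Suppose $B_0$ is a connected CW complex with fundamental group $G$ and an oriented stable vector bundle. Suppose $\Pi$ is a simply connected rational space, $\kappa:B_0\to\Pi$ induces a rational equivalence $\tilde B_0\to\Pi$, and $\phi:X\to\Pi$ is surjective on $\pi_2$. Let $B$ be the homotopy pullback of*
$$X\longrightarrow BG\times\Pi\longleftarrow B_0,$$
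*with the bundle induced from $B_0$. Then:*

(a) *$\pi_1(B)=G$, and $\tilde B\to\tilde X$ is a rational equivalence;*

(b) *every closed $B_0$-manifold $N$ with $\kappa_*[N]=\phi_*\alpha$ is bordant over $B_0$ to a $B$-manifold whose fundamental class maps to $\alpha$.*

*Proof.* The homotopy fiber $\Psi$ of $B\to B_0$ is that of $\tilde X\to\Pi$. It is a simply connected rational space, because $\phi$ is surjective on $\pi_2$. Comparing the homotopy sequences of $\tilde B\to\tilde B_0$ and $\tilde X\to\Pi$ gives (a).

The reduced integral homology groups of $\Psi$ are $\mathbf Q$-vector spaces. By the Serre spectral sequence, so are the groups $H_*(B_0,B;\mathbf Z)$. By the Thom isomorphism, these are the homology groups of the cofiber of the map of Thom spectra. This cofiber is connective, so its homotopy groups are $\mathbf Q$-vector spaces too.

Now compare the long exact bordism sequence of $B\to B_0$ with its rationalization. The relative terms agree, and rational bordism is rational homology. We obtain an exact sequence
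$$\Omega_n^B\longrightarrow\Omega_n^{B_0}\oplus H_n(B)\longrightarrow H_n(B_0).$$
By (a), $H_n(B)=H_n(X)$. Also $H_n(B_0)=H_n(\Pi)$, since $H_n(\tilde B_0)$ maps onto the first group and isomorphically to the second. This proves (b). □

## 4. Witt classes of finite covers

**Theorem 4.1.** *Suppose $M$ is a closed oriented manifold of dimension $2m$ with a map to $BG$. Then*
$$\sigma_G(M)=\operatorname{sign}(M)\rho .$$
*In particular, $H^m(\tilde M)$ has a Lagrangian if $m$ is odd or $\operatorname{sign}(M)=0$.*

*Proof.* The formula holds for trivial covers, since a unimodular symmetric form over $\mathbf Z$ is Witt equivalent over $\mathbf Q$ to a multiple of $\langle1\rangle$. It remains to show that $\sigma_G$ vanishes on the finite group $\tilde\Omega_{2m}(BG)$.

By transfer, the $p$-primary part of this group is the image of $\tilde\Omega_{2m}(BP)$, where $P$ is a Sylow $p$-subgroup. Extending a cover from $P$ to $G$ induces its intersection form, and induction preserves the existence of a Lagrangian. We may therefore assume that $G$ is a $p$-group, that the underlying manifold $M$ bounds, and that the class of $M$ in $\Omega_{2m}(BG)$ has finite order. In particular, $\chi(M)$ is even.

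By hermitian Morita equivalence, it suffices to show that $H^m(M;V)$ is hyperbolic over $D$ for each simple $\mathbf Q[G]$-module $V$. This holds for the trivial module because $M$ bounds, so suppose $V$ is nontrivial.

Let $F$ be the maximal real subfield of the center of $D$, and let $v_0$ be its place above $p$. Let $S$ be a Gram matrix of $H^m(M;V)$. Its size $r$ is even by Lemma 3.4. Any signature of $S$ at a real place of $F$ is an integer-valued additive bordism invariant, and hence is zero. We go through the cases of Lemma 3.3, using the classification of forms over number fields (Chapters 6 and 10 of [13]).

Suppose $D$ is a CM field. After multiplying by a purely imaginary element if $m$ is odd, we may assume $S$ is hermitian. Let $d=(-1)^{r/2}\det S$. Since the signatures vanish, $d$ is totally positive. At an inert place $v\ne v_0$, Lemma 3.2 and the evenness of $r$ show that $d$ has even valuation. Thus $d$ is a local norm from $D$ at every place other than $v_0$. By reciprocity and the Hasse norm theorem, it is a global norm. Rank, signatures, and determinant modulo norms classify hermitian forms over $D$, so $S$ is hyperbolic.

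In the remaining cases $p=2$. Suppose $D=F$. If $m$ is odd, then $S$ is alternating and so is hyperbolic. If $m$ is even, then $(-1)^{r/2}\det S$ is totally positive, and is therefore a square by Lemma 3.4. At a finite place $v\neq v_0$, a multiple of $S$ has a self-dual lattice by Lemma 3.2. Such forms are classified by rank and determinant, since $v\nmid2$, so $S$ is hyperbolic at $v$. By Hilbert reciprocity, $S$ has the Hasse invariant of the hyperbolic form at $v_0$ as well. By the Hasse–Minkowski theorem, $S$ is hyperbolic.

Suppose finally that $D$ is a quaternion algebra. If $m$ is even, then $S$ is hermitian. Such forms are classified by rank and signatures, so $S$ is hyperbolic.

If $m$ is odd, then $\nu(S)=\delta^2$ with $\delta\in\nu(D^\times)$, by Lemma 3.4 and the positivity of reduced norms. Let $v\neq v_0$ be finite. Then $D\otimes_F F_v\cong\mathrm M_2(F_v)$ and $V\otimes_F F_v\cong U^2$, where $U$ is absolutely simple and symplectic. Under Morita equivalence, $S$ corresponds to the symmetric cup product form on $H^m(M;U)$. This form has dimension $2r\equiv0\pmod4$ and square determinant $\nu(S)$. By Lemma 3.2 a multiple of it has a self-dual lattice, so it is hyperbolic. Now Lemma 3.5 shows that $S$ is hyperbolic. □

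## 5. Realization

**Proposition 5.1.** *Suppose $(X,\alpha)$ is an oriented rational Poincaré space of dimension $n\geq5$ with group $G$. Suppose $B$ is a connected CW complex with an oriented stable vector bundle, and $B\to X$ induces an isomorphism on $\pi_1$ and a rational equivalence of universal covers. Suppose $M$ is a closed $B$-manifold whose fundamental class maps to $\alpha$, and one of the following holds:*

(a) *$n$ is even, $X$ satisfies* (L)*, and $\sigma_G(M)=\sigma_G(X,\alpha)$;*

(b) *$n\equiv3\pmod4$;*

(c) *$n\equiv1\pmod4$, and for every real representation $E$,*
$$k(X;E)-k(X;\mathbf R)\dim E\equiv\langle w_1(E)w_{n-1}(M),[M]\rangle\pmod2 .$$

*Then $M$ is bordant over $B$ to a realization of $(X,\alpha)$.*

*Proof.* The hypotheses depend only on the bordism class of $f:M\to B$. Write $n=2m$ or $n=2m+1$, and let $\epsilon=(-1)^m$. By Theorem 1.1 of [19], each element of $\pi_{i+1}(f)$ with $i\leq n-2$ determines a regular homotopy class of framed immersed $i$-spheres, and any embedding in that class can be used for surgery over $B$.

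By surgeries on $0$-spheres and $1$-spheres, make $M$ connected with $\pi_1(M)=G$. Since $[\tilde M]$ maps to $\tilde\alpha$, Poincaré duality gives splittings
$$H_i(\tilde M)\cong K_i\oplus H_i(\tilde X)$$
that respect the intersection pairings. Here $K_i$ is the kernel of $H_i(\tilde M)\to H_i(\tilde X)$, and is dual to $K_{n-i}$.

If $K_j=0$ for $j<i$, then $\pi_{i+1}(f)\otimes\mathbf Q\cong K_i$ by the rational Hurewicz theorem. For $i<m$, general position allows us to kill a finite generating set of $K_i$ by surgery without changing the lower kernels (Chapter 1 of [19]). So we may assume that $K_i=0$ for $i<m$. Put $K=K_m$. It remains to kill $K$.

*Even dimensions.* The $G$-form $K$ has Witt class $\sigma_G(M)-\sigma_G(X,\alpha)=0$, so it has a Lagrangian $L$. The Lefschetz number of every $g\neq1$ vanishes on both $\tilde M$ and $\tilde X$. Hence the character of $K\cong L^2$ vanishes off the identity, and $L$ is a free $\mathbf Q[G]$-module.

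Choose a basis $x_1,\dots,x_s$ of $L$ that comes from $\pi_{m+1}(f)$. The equivariant intersection numbers $\lambda(x_i,x_j)\in\mathbf Z[G]$ are zero. The self-intersection number $\mu(x_i)$ lies in $\mathbf Z[G]/\{a-\epsilon\bar a\}$, and $2\mu(x_i)$ is the image of $\lambda(x_i,x_i)$. Thus
$$\mu(2x_i)=2\mu(x_i)+\lambda(x_i,x_i)=0 .$$
Since $m\geq3$, the classes $2x_i$ are represented by disjoint framed embeddings (Chapter 5 of [19]).

Let $M_0$ be their exterior, and let $M'$ be the result of surgery. Intersection with the $x_i$ maps $H_m(\tilde M)$ onto $\mathbf Q[G]^s$. Therefore $H_i(\tilde M_0)=H_i(\tilde M)$ for $i<m$, and $H_m(\tilde M_0)$ is the orthogonal complement $L^\perp$ in $H_m(\tilde M)$. It follows that $H_m(\tilde M')=L^\perp/L\cong H_m(\tilde X)$. The lower homology and the fundamental group are unchanged, so $M'$ is a realization.

*Odd dimensions.* Choose $r$ elements of $\pi_{m+1}(f)$ that generate $K$ over $\mathbf Q[G]$. Adding the zero element if necessary, arrange that $r\equiv\dim K^G\pmod2$. Represent them by disjoint framed embedded spheres, with exterior $M_0$. Let $S_i$, for $i\in I$, be all their lifts to $\tilde M$. Longitudes and meridians identify
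$$H=H_m(\partial\tilde M_0)=\mathbf Q^I\oplus\mathbf Q^I .$$
Up to sign, the intersection form on $H$ is $u\cdot w'+\epsilon\,w\cdot u'$. The longitudes span the Lagrangian $L_0=\{(u,0)\}$, and the meridians span $L_\infty=\{(0,w)\}$. By Poincaré–Lefschetz duality, the kernel $L$ of $H\to H_m(\tilde M_0)$ is also a Lagrangian.

Since the spheres generate $K$, the kernel of $H_m(\tilde M_0)\to H_m(\tilde X)$ is $H/L$. We recover $H_m(\tilde M)$ by killing the meridians, whereas surgery kills the longitudes. Hence the kernels before and after surgery are
$$K=H/(L+L_\infty),\qquad K'=H/(L+L_0). \tag{1}$$
In particular $L\cap L_\infty\cong K^*\cong K$. In case (c), Theorem 3.1 gives
$$\dim(K\otimes E)^G=k(M;E)-k(X;E)\equiv\dim K^G\cdot\dim E\equiv r\dim E\pmod2 .$$
So in both cases (b) and (c), Lemma 3.6 provides a $G$-stable complex Lagrangian transverse to $L$ and $L_\infty$.

Such a Lagrangian is the graph $\{(u,cu)\}$ of a matrix $c=b-\epsilon b^t$, where $b$ is a $G$-invariant complex $I\times I$ matrix. Transversality to $L$ is a Zariski open condition on $b$, and the integral $G$-invariant matrices are Zariski dense. We may therefore take $b$ integral.

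We now move the spheres. As in the proof of Theorem 5.8 of [19], push a small disc of one sphere along a chosen path and through another sphere, or through the same one. The track of this regular homotopy in $M\times[0,1]$ has one double point, whose sign and group element can be prescribed. By a sequence of such moves we reach new disjoint framed spheres $S_i'$, such that the lifted tracks $Z_i$ and their framed push-offs $Z_i^+$ have intersection matrix $c$ or $-c$, whichever we choose.

Let $L'$ be the Lagrangian associated with the new spheres. To compute it, note that $(u,w)\in L$ exactly when the combination $u$ of longitudes bounds a rational chain $\Gamma$ in $\tilde M$ with $\Gamma\cdot S_j=-w_j$ for all $j$. Let $\Gamma'$ be the sum of $\Gamma$ and the projection of $\sum u_iZ_i^+$ to $\tilde M$. It bounds the combination $u$ of the new longitudes. The cycle
$$\Gamma\times\{0\}+\sum u_iZ_i^+-\Gamma'\times\{1\}$$
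projects to zero in $\tilde M$, so it is null-homologous in $\tilde M\times[0,1]$. Intersecting it with $Z_j$ gives
$$\Gamma'\cdot S_j'=\Gamma\cdot S_j\pm\sum_iu_i\,(Z_i^+\cdot Z_j).$$
Thus, for the appropriate choice of sign above, $L'$ contains $\{(u,w-cu):(u,w)\in L\}$. The two spaces are equal because they have the same dimension.

Since $L$ is transverse to the graph of $c$, the Lagrangian $L'$ is transverse to $L_0$. By (1), surgery on the new spheres gives $K'=0$. The lower homology is unchanged, and so is the fundamental group because $m\geq2$. By duality all the kernels vanish. □

**Theorem 5.2.** *Suppose $G$ is a finite group, $X$ is a rational Poincaré space of dimension $n\geq5$ with group $G$, $\alpha$ is an orientation, and $p_i\in H^{4i}(X)$ for $i\geq1$. Then $(X,\alpha)$ has a realization $f:M\to X$ with $p_i(M)=f^*p_i$ for all $i$ if and only if one of the following holds:*

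(a) *$n\equiv0\pmod4$, $X$ satisfies* (L)*, the numbers $\langle p_{i_1}\cdots p_{i_t},\alpha\rangle$ are the Pontryagin numbers of a closed oriented manifold $N$, and $\sigma_G(X,\alpha)=\operatorname{sign}(N)\rho$;*

(b) *$n\equiv1\pmod4$, and $X$ satisfies* (S)*;*

(c) *$n\equiv2\pmod4$, $X$ satisfies* (L)*, and $H^{n/2}(\tilde X)$ has a $G$-stable Lagrangian;*

(d) *$n\equiv3\pmod4$.*

*Proof.* Suppose $M$ is a realization. Then (L) holds by the Lefschetz fixed point theorem. The other assertions in (a) and (c) follow from Theorem 4.1, with $N=M$. If $n\equiv1\pmod4$, choose $g\in G$ whose class in $H_1(M;\mathbf Z/2)$ is Poincaré dual to $w_{n-1}(M)$. Then (S) is Theorem 3.1.

For the converse, let $B_0=BG\times BSO$ and $\Pi=\prod_{i\geq1}K(\mathbf Q,4i)$. Let $\kappa$ be given by the universal Pontryagin classes, and $\phi$ by the $p_i$. We choose a closed $B_0$-manifold $N$ as follows. In case (a), take the given manifold with the constant map to $BG$. In case (b), take $S^1\times\mathbf{CP}^{(n-1)/2}$, with the circle mapping to the element $g$ of (S). In cases (c) and (d), take the empty manifold.

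In every case $\kappa_*[N]=\phi_*\alpha$. This is the condition on Pontryagin numbers in (a), and otherwise $H_n(\Pi)=0$. By Proposition 3.7, $N$ is bordant over $B_0$ to a $B$-manifold $M$ whose fundamental class maps to $\alpha$.

If $n$ is even, then $\sigma_G(M)=\operatorname{sign}(N)\rho=\sigma_G(X,\alpha)$. In case (b), the Euler characteristic of $\mathbf{CP}^{(n-1)/2}$ is odd, so
$$\langle w_1(E)w_{n-1}(M),[M]\rangle=\langle w_1(E)w_{n-1}(N),[N]\rangle=w_1(E)(g).$$
Thus Proposition 5.1 applies in all cases, and gives a realization which is a $B$-manifold. By the definition of $B$, its Pontryagin classes are the pullbacks of the $p_i$. □

**Remark 5.3.** In (a), the number $\operatorname{sign}(N)$ is the value on $\alpha$ of the Hirzebruch $L$-polynomial in the $p_i$. When $G$ is trivial, conditions (L), (S), and the existence of the Lagrangian in (c) are automatic, and Theorem 5.2 reduces to the theorem of Sullivan and Barge.

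## 6. Sharpness

Suppose $G$ acts on a simply connected rational Poincaré duality algebra $A$, trivially in the top degree. By Maschke's theorem, $(A,0)$ has a $G$-equivariant minimal model. The Borel construction on its spatial realization is a rational Poincaré space $X_A$ with $H^*(\tilde X_A)=A$.

If $H$ is a $(-1)^m$-symmetric $G$-form and $m\geq2$, write $X_H$ for the space obtained from $A=\mathbf Q\oplus H\oplus\mathbf Q$, with summands in degrees $0$, $m$, and $2m$. Let $J$ be the augmentation ideal of $\mathbf Q[G]$.

Our first example shows that Theorem 5.2 is false for $n=4$.

**Proposition 6.1.** *Let $G=(\mathbf Z/2)^4$, let $m=2$, and let $H$ be the hyperbolic form on $J\oplus J^*$. Then $X_H$ satisfies condition* (a) *of Theorem 5.2 with $p_1=0$, but has no realization.*

*Proof.* Each $g\neq1$ has trace $-2$ on $H$, so (L) holds. The rest of (a) holds with $N=S^4$. Since $H^G=0$, a realization $M$ would have $\chi(M)=2$. But $H^1(M;\mathbf F_2)$ has dimension $4$, and the $10$-dimensional space $H^2(G;\mathbf F_2)$ injects into $H^2(M;\mathbf F_2)$. Hence $\chi(M)\geq2-8+10=4$. □

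Conditions (L) and (S) cannot be omitted. Let $G=(\mathbf Z/2)^2$ act trivially on $A=H^*(S^n)$. If $n$ is even, then (L) is the only condition that fails. If $n\equiv1\pmod4$, then (S) fails, since no element of $G$ is sent to $-1$ by all three nontrivial characters.

The next two results show that the conditions on the intersection form say more than the vanishing of equivariant signatures.

**Proposition 6.2.** *Suppose $G=(\mathbf Z/2)^2$ and $m\geq4$ is even. Let $H=J^2$, with the forms $\langle1,-2\rangle$, $\langle-1,2\rangle$, and $\langle1,-1\rangle$ on its three isotypic components. Then $X_H$ satisfies* (L)*, all its equivariant signatures vanish, and $\tilde X_H$ is rationally a connected sum of three copies of $S^m\times S^m$. However, $X_H$ has no realization, for any orientation.*

*Proof.* Each $g\ne1$ has trace $-2$ on $H$, each component has signature zero, and the underlying form of $H$ is hyperbolic. This gives the first assertions. A realization would have signature zero, so $H$ would have a Lagrangian by Theorem 4.1. This is impossible because $\langle1,-2\rangle$ is anisotropic over $\mathbf Q$. □

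**Theorem 6.3.** *Suppose $G$ is the generalized quaternion group of order $32$, and $n\geq6$ with $n\equiv2\pmod4$. Then there are Poincaré duality algebras $A$ and $A'$ of dimension $n$ with $G$-actions, which become equivariantly isomorphic over $\mathbf R$ and over every $\mathbf Q_\ell$, such that $X_A$ has a realization and $X_{A'}$ has none.*

*Proof.* Let $H$ be the hyperbolic alternating form on $\mathbf Q^2\oplus\mathbf Q[G]^2$. Then $X_H$ satisfies (L), and has a realization by Theorem 5.2.

One simple factor of $\mathbf Q[G]$ is the quaternion algebra $D=(-1,-1)$ over $\mathbf Q(\zeta_{16}+\zeta_{16}^{-1})$. It is ramified exactly at the four real places. The corresponding component of $H$ is a hyperbolic skew-hermitian plane over $D$.

If a quaternion division algebra over a number field is ramified at $s$ places, then there are $2^{s-2}$ isometry classes of skew-hermitian forms that are everywhere locally isometric to a given nondegenerate form of positive rank (see [8], and §4 of Chapter 10 of [13]). Since $s=4$, we can replace this plane by a non-hyperbolic plane that is locally isometric to it. The resulting $G$-form $H'$ has no Lagrangian, so $X_{H'}$ has no realization. Take $A$ and $A'$ to be the algebras attached to $H$ and $H'$. □

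## 7. Free actions and almost complex manifolds

We first record when the fixed points of an action can always be removed without changing its rational homotopy type.

**Corollary 7.1.** *Suppose $G$ acts smoothly, preserving the orientation, on a closed simply connected manifold $Y$ of dimension $n\geq5$. Suppose either that $n\equiv3\pmod4$, or that $n$ and $|G|$ are both odd. Then $G$ acts freely and smoothly on a closed simply connected manifold $Y'$ such that $EG\times_GY$ and $Y'/G$ have equivalent fiberwise rationalizations over $BG$. The induced isomorphism $H^*(Y)\cong H^*(Y')$ can be taken to preserve the Pontryagin classes.*

*Proof.* Let $X$ be the fiberwise rationalization of $EG\times_GY$. The Pontryagin classes of $Y$ are invariant, so they come from $H^*(X)$. If $|G|$ is odd, then every nontrivial irreducible real representation $E$ has an invariant complex structure. Hence $\dim E$ and $k(X;E)$ are even, and (S) holds with $g=1$. Apply Theorem 5.2, and let $Y'=\tilde M$. □

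For trivial $G$, the following result is due to Milivojević [9].

**Theorem 7.2.** *Suppose $(X,\alpha)$ is an oriented rational Poincaré space of dimension $2m\geq6$ with group $G$, and $c_i\in H^{2i}(X)$ for $i\geq1$. Then $(X,\alpha)$ has a realization $f:M\to X$ by an almost complex manifold with rational Chern classes $f^*c_i$ if and only if $X$ satisfies* (L)*, $\langle c_m,\alpha\rangle=\sum_i(-1)^i\dim H^i(X)$, and there is a closed stably complex $2m$-manifold $N$ such that:*

(a) *the Chern numbers of $N$ are the numbers $\langle c_{i_1}\cdots c_{i_t},\alpha\rangle$;*

(b) *$\sigma_G(X,\alpha)=\operatorname{sign}(N)\rho$;*

(c) *if $c_1=0$, then the integral class $c_1(N)$ is the pullback of some $\beta\in H^2(BG;\mathbf Z)$ under some map $N\to BG$.*

*Proof.* Suppose $M$ exists, and take $N=M$. Condition (b) is Theorem 4.1. If $c_1=0$, then $c_1(M)$ is a torsion class, so it vanishes in the torsion-free group $H^2(\tilde M;\mathbf Z)$. It therefore comes from $H^2(BG;\mathbf Z)$, which gives (c). The remaining conditions are immediate.

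Conversely, suppose the conditions hold. If $c_1\neq0$, let $B_0=BG\times BU$ and $\Pi=\prod_{i\geq1}K(\mathbf Q,2i)$, and map $N$ to a point of $BG$. If $c_1=0$, let $B_0$ be the homotopy fiber of the map $BG\times BU\to K(\mathbf Z,2)$ given by the universal first Chern class minus $\beta$, and let $\Pi=\prod_{i\geq2}K(\mathbf Q,2i)$. In this case $\tilde B_0\simeq BSU$, and $N$ is a $B_0$-manifold by (c).

Define $\kappa$ by the universal Chern classes and $\phi$ by the $c_i$. In both cases $\phi$ is surjective on $\pi_2$, and $\kappa_*[N]=\phi_*\alpha$ by (a). Proposition 3.7 gives a $B$-manifold $M$, bordant to $N$, whose fundamental class maps to $\alpha$. By Theorem 4.1 and (b), we have $\sigma_G(M)=\sigma_G(X,\alpha)$. By Proposition 5.1 we may therefore assume that $M$ is a realization.

The manifold $M$ has a stable complex structure with the required rational Chern classes, and $\langle c_m(M),[M]\rangle=\chi(M)$. On a closed connected manifold, this equality implies that there is an almost complex structure with the same Chern classes [17]. □
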